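\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Secant varieties of curves and their symbolic Rees algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C\subset\PP^n$ be a linearly normal smooth complex curve of genus $g\geq 2$ and degree at least $4g+2k-4$, and let $X_k$ be the iterated blow-up of $\PP^n$ along the secant varieties $C=\sigma_1\subset\cdots\subset\sigma_k$. We show that (1) $X_k$ is of Fano type exactly when $\deg C>2(k+1)(g-1)$; (2) whether or not this inequality holds, $X_k$ is a Mori dream space and the symbolic Rees algebra of $\sigma_k$ is finitely generated. We also compute the effective cone of $X_k$ and the Waldschmidt constant of $\sigma_k$.
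\end{abstract}
\maketitle

\section{Introduction}

Let $I$ be the homogeneous ideal of an irreducible variety $Y\subset\PP^n$ over $\CC$. The symbolic power $I^{(r)}$ is spanned by the forms of multiplicity at least $r$ along $Y$, and $\bigoplus_{r\geq0}I^{(r)}$ is the \emph{symbolic Rees algebra} of $Y$. Cowsik asked whether such algebras are finitely generated for prime ideals. They are not in general \cite{Ro}, and the problem is to decide the question for natural classes of varieties (see \cite{GS}). We consider it for the secant varieties of a curve.

Let $C$ be a smooth projective curve of genus $g\geq2$, embedded in $\PP^n$ by the complete linear system of a line bundle $L$. Put
$$d:=\deg L-2g+2 .$$
Let $\sigma_k$ be the closure of the union of the linear spans of $k$ points of $C$, so that $\sigma_1=C$, and let $I_k$ be its ideal. Blowing up $\sigma_1$ and then the strict transforms of $\sigma_2,\ldots,\sigma_k$ gives a variety $X_k$, which is smooth for $d\geq 2k+1$ by a theorem of Bertram \cite{B1}. Write $H$ for the hyperplane class and $E_1,\ldots,E_k$ for the exceptional divisors. Recall that $X_k$ is \emph{of Fano type} if $-(K_{X_k}+\Delta)$ is ample for some klt pair $(X_k,\Delta)$. We first prove

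\begin{thm}[=Proposition \ref{effective} \& Theorem \ref{fano}]\label{introA}
Assume that $\deg L\geq 4g+2k-4$. The effective cone of $X_k$ is generated by $E_1,\ldots,E_k$ and $dH-\sum_{i=1}^k(d-2i)E_i$. Moreover, $X_k$ is of Fano type if and only if $\deg L>2(k+1)(g-1)$.
\end{thm}

For $k=1$, the birational geometry of $X_k$ was worked out by Thaddeus \cite{T} in terms of stable pairs. Bertram \cite{B2,B3} constructed log canonical divisors on $X_1$ from the higher secant blow-ups, and our boundary divisor is of the same kind. What is needed in addition, for $k\geq2$, is a sharp bound for the multiplicity of a form along $\sigma_k$ (see Section \ref{estimates}).

A variety of Fano type has finitely generated Cox ring \cite[Corollary 1.3.2]{BCHM}. By Theorem \ref{introA}, this applies only when $\deg L$ exceeds roughly $2kg$. Our main result removes this restriction.

\begin{thm}[=Theorem \ref{main}]\label{introB}
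Assume that $\deg L\geq 4g+2k-4$. Then $X_k$ is a Mori dream space, and the symbolic Rees algebra $\bigoplus_{r\geq0}I_k^{(r)}$ is finitely generated.
\end{thm}

Finite generation is known for generic determinantal ideals \cite{DEP} and for the secant varieties of a rational normal curve, which are defined by minors of a Hankel matrix \cite{Co}. See \cite{Su,KM,BS,BMS} for further classes of determinantal ideals. In higher genus the case $k=1$ follows from \cite{T}. The equations and singularities of $\sigma_k$ are described in \cite{ENP}, but we know of no earlier finite generation theorem for $g\geq2$ and $k\geq2$, apart from the trivial case of a hypersurface. Our method does not reach the degrees $2g+2k-1\leq\deg L<4g+2k-4$, in which $X_k$ is still smooth (see Remark \ref{range}).

The proof compares an arbitrary form with products of determinants along an intersection of exceptional divisors. This is modelled on the structure of the Cox ring of a wonderful variety \cite{Br}, although no group acts here. The filtration that we use is a geometric version of the filtration of symmetric polynomials by partitions in \cite{FS}.

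Let $\alpha(J)$ be the least degree of a nonzero form in an ideal $J$, and set
\begin{equation}\label{Pr}
P_r:=\sum_{r_1+\cdots+r_a=r,\ r_j\geq1}I_{k-1+r_1}\cdots I_{k-1+r_a}\ \subset\ I_k^{(r)} .
\end{equation}
Sullivant \cite{Su} calls $I_1$ \emph{$k$-differentially perfect} if this inclusion is always an equality, and proposes to classify such ideals. For curves, the answer up to a bounded shift depends only on a parity.

\begin{cor}[=Corollary \ref{perfect}]
Assume that $\deg L\geq 4g+2k-4$. Then
\begin{itemize}
\item[(1)] the Waldschmidt constant $\lim_{r\to\infty}\alpha(I_k^{(r)})/r$ equals $d/(d-2k)$;
\item[(2)] there is an integer $c\geq0$ with $I_k^{(r+c)}\subset P_r$ for all $r\geq1$ if and only if $\deg L$ is even.
\end{itemize}
\end{cor}

The article is organized as follows. Section 2 recalls Bertram's construction and proves the multiplicity estimates. In Section 3 we exhibit base point free systems of determinants on the secant blow-ups. Theorem \ref{introA} is proved in Section 4, and Theorem \ref{introB} and its corollary in Section 5.

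\section{Preliminaries}

\subsection{Secant blow-ups}

Throughout, $g\geq2$ and $L=K_C\otimes\Lambda$ with $\deg\Lambda=d\geq1$. Small values of $d$ are allowed for the sake of induction. Let $V=H^0(C,L)$, let $\PP_L=\PP^n$ be the space of lines in $V^*$, and let $S=\bigoplus_m S_m=\Sym V$. Thus $n=d+g-2$. For an effective divisor $D$ on $C$, put
$$\langle D\rangle:=H^0(C,L(-D))^{\perp}\subset V^* .$$
Set $w:=\lfloor (d-1)/2\rfloor$. For $j\leq w$, the cone over $\sigma_j$ is the union of the spaces $\langle D\rangle$ with $\deg D=j$. We put $\sigma_0=\emptyset$.

Let $\pi:B=B_L\to\PP_L$ be the result of blowing up $\sigma_1$ and then the strict transforms of $\sigma_2,\ldots,\sigma_w$. So $B=X_w$, and $B=\PP_L$ when $w=0$. We write $E_1,\ldots,E_w$ for the exceptional prime divisors and $y_i$ for the canonical section of $\sO(E_i)$. Since $L$ separates $2w$ points, the following theorem applies.

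\begin{thm}[see Theorem 1 and \S2 of \cite{B1}, and Theorem 7 of \cite{V}]\label{bertram}\
\begin{enumerate}
\item The center of the $j$-th blow-up is smooth and irreducible of dimension $2j-1$, and $E_1+\cdots+E_w$ has simple normal crossings.
\item Let $1\leq j\leq w$. A point $[\xi]\in\sigma_j\setminus\sigma_{j-1}$ satisfies $\xi\in\langle D\rangle$ for a unique $D$ of degree $j$. The variety $\sigma_j$ is smooth at $[\xi]$, with affine tangent space $\langle 2D\rangle$, so the fibre of the $j$-th blow-up over $[\xi]$ is $\PP_{L(-2D)}$.
\item The later blow-ups induce on this fibre the same construction for $L(-2D)$. That is, $\pi^{-1}([\xi])=B_{L(-2D)}$, and $E_{j+l}$ cuts out on it the $l$-th exceptional divisor $E'_l$.
\end{enumerate}
\end{thm}

All the centers have codimension at least $g\geq2$. Hence $H,E_1,\ldots,E_k$ is a basis of $\mathrm{Pic}(X_k)$ for $k\leq w$, and
\begin{equation}\label{canonical}
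-K_{X_k}=(n+1)H-\sum_{i=1}^k(n-2i)E_i .
\end{equation}
We regard $f\in S_m$ as a section of $mH$. Then $\ord_{E_i}f=\mult_{\sigma_i}f$, so
\begin{equation}\label{sections}
H^0\Big(X_k,\,mH-\sum_{i=1}^k\mu_iE_i\Big)=\{f\in S_m\mid \mult_{\sigma_i}f\geq\mu_i\ \text{for}\ i\leq k\}.
\end{equation}

\begin{rmk}\label{restriction}
On the fibre in Theorem \ref{bertram}(3), the classes $H,E_1,\ldots,E_{j-1}$ are trivial and $-E_j$ restricts to the hyperplane class. If $\mult_{\sigma_j}f\geq\mu$, the restriction of $fy_j^{-\mu}$ is the coefficient of $t^\mu$ in $f(\xi+t\eta)$. This coefficient is a form of degree $\mu$ in $\eta\in V^*/\langle 2D\rangle$.
\end{rmk}

Put $Z_0=B$ and $Z_j=E_1\cap\cdots\cap E_j$.

\begin{lem}\label{strata}
The varieties $Z_j$ $(0\leq j\leq w)$ and $Z_j\cap E_i$ $(j<i\leq w)$ are smooth and irreducible. For $j\geq1$ they map onto $C$, and their fibres over $x\in C$ are the subvarieties $Z'_{j-1}$ and $Z'_{j-1}\cap E'_{i-1}$ of $B_{L(-2x)}$.
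\end{lem}

\begin{proof}
Smoothness and the description of the fibres follow from Theorem \ref{bertram}. Irreducibility is clear for $j=0$. For $j\geq1$ the fibres are nonempty and connected by induction. So the total space is connected, and hence irreducible.
\end{proof}

\subsection{Multiplicity estimates}\label{estimates}

Assume that $d\geq3$, and let $\widehat C\subset V^*$ be the cone over $C$. For $v\in V^*$, let $\partial_v$ be the derivative in the direction $v$. If $0\neq f\in S_m$ and $v\neq0$, then $f(v+t\eta)=\sum_a t^{m-a}(\partial_v^af)(\eta)/a!$. Therefore
\begin{equation}\label{mult}
\mult_{[v]}f=m-\max\{a\mid \partial_v^af\neq0\}.
\end{equation}

\begin{defn}
The \emph{width} $e(f)$ is the least integer $e\geq0$ such that $\partial_v^{e+1}f=0$ for all $v\in\widehat C$. By (\ref{mult}), $e(f)=m-\mult_Cf$.
\end{defn}

Part (2) of the next lemma is also a consequence of \cite{T}. We give a direct proof.

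\begin{lem}\label{width}
Let $0\neq f\in S_m$.
\begin{enumerate}
\item We have $\mult_{\sigma_l}f\geq m-l\,e(f)$ for all $l\geq1$.
\item If $d\geq2g$, then $2m\leq d\,e(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $e=e(f)$. For $v_1,\ldots,v_l\in\widehat C$ we have $\partial_{v_1+\cdots+v_l}^{\,le+1}f=0$. Together with (\ref{mult}), this gives (1).

For (2), let $U\subset C^g$ be the dense open set of tuples of distinct points which impose independent conditions on both $H^0(K_C)$ and $H^0(\Lambda)$. The pairs consisting of a tuple in $U$ and a member of $|\Lambda|$ containing it form a variety of dimension $g+(d-2g)=\dim|\Lambda|$. This variety maps to $|\Lambda|$ with finite fibres, hence dominantly. As $|\Lambda|$ is free, there is a section $\tau\in H^0(\Lambda)$ with distinct zeros $x_1,\ldots,x_d$ such that $(x_1,\ldots,x_g)\in U$.

Define $v_i\in\widehat C$ by $v_i(s)=\Res_{x_i}(s/\tau)$ for $s\in V$. The residue theorem gives $\sum_iv_i=0$. Let $\tau$ vary in a small analytic neighbourhood, and consider the map
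$$\Psi(\tau,c)=\sum_{i=1}^d c_iv_i\in V^*,\qquad c\in\CC^d .$$
We claim that $\Psi$ is a submersion at the given $\tau$ when $c_i=1$ for $i\leq g$ and $c_i=0$ for $i>g$. Suppose that $s\in V$ annihilates the image of the differential. The $c$-directions show that $s=\omega\tau$ with $\omega\in H^0(K_C)$. The $\tau$-directions then give
$$\sum_{i=1}^g\Res_{x_i}(\omega\tau'/\tau)=0\qquad\text{for all }\tau'\in H^0(\Lambda).$$
By the choice of $U$, the form $\omega$ vanishes at $x_1,\ldots,x_g$, and hence is zero. This proves the claim.

The image of $\Psi$ thus contains an open set. So for some $\tau$ the polynomial $\phi(c)=f(\sum c_iv_i)$ is nonzero. It is homogeneous of degree $m$, has degree at most $e$ in each variable, and is killed by $\sum_i\partial/\partial c_i$. The polynomials of degree at most $e$ in each variable form the $\mathfrak{sl}_2$-module $(\Sym^e\CC^2)^{\otimes d}$, with lowering operator $\sum_i\partial/\partial c_i$. Hence $\phi$ is a lowest weight vector of weight $2m-de$, and $2m-de\leq0$.
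\end{proof}

Fix $k\leq w$ and let $0\neq f\in S_m$. Put $u_0=f$ and $m_0=m$, and define for $1\leq j\leq k$
\begin{equation}\label{flag}
m_j:=\ord_{Z_j}u_{j-1},\qquad u_j:=(u_{j-1}y_j^{-m_j})|_{Z_j} .
\end{equation}
Then $u_j$ is a nonzero regular section of $mH-\sum_{i\leq j}m_iE_i$ on $Z_j$.

\begin{prop}\label{pattern}
Let $k\geq1$ and $d\geq2g+2k-2$. Put $\nu_j:=m_{j-1}-m_j$. Then
\begin{enumerate}
\item $\nu_1\geq\nu_2\geq\cdots\geq\nu_k\geq0$;
\item $\mult_{\sigma_j}f\leq m_j$ for $1\leq j\leq k$;
\item $2m_k\leq(d-2k)\nu_k$;
\item $u_k$ vanishes along $Z_k\cap E_{k+l}$ to order at least $m_k-l\nu_k$, for $1\leq l\leq w-k$.
\end{enumerate}
\end{prop}

\begin{proof}
Note that $k\leq w$, since $d\geq 2k+2$. Choose a general point $x_1\in C$ and a nonzero vector $v_1\in\widehat C$ over it. We have $m_1=m-e(f)$. By Remark \ref{restriction}, the restriction of $u_1$ to $\pi^{-1}(x_1)=B_{L(-2x_1)}$ is, up to a scalar, the nonzero form $f_1=\partial_{v_1}^{e(f)}f$ of degree $m_1$. By Lemma \ref{strata}, the orders $m_2,\ldots,m_k$, and the orders of $u_k$ along the divisors $Z_k\cap E_{k+l}$, do not change when we restrict to this general fibre. They are therefore the corresponding orders attached to $f_1$ on $B_{L(-2x_1)}$.

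Repeating this step, we obtain distinct points $x_1,\ldots,x_k$ and nonzero vectors $v_j\in\widehat C$ over them. We also obtain nonzero forms $f_0=f,f_1,\ldots,f_k$, where $f_j$ is a form on $\PP_{L_j}$ for $L_j=L(-2x_1-\cdots-2x_j)$. They satisfy
$$\deg f_j=m_j,\qquad \nu_j=e(f_{j-1}),\qquad f_j=\partial_{v_j}^{\nu_j}f_{j-1},$$
and the order of $u_k$ along $Z_k\cap E_{k+l}$ is the multiplicity of $f_k$ along the $l$-th secant variety of $C\subset\PP_{L_k}$.

Here we also view $f_j$ as a polynomial on $V^*$. This does not change its width, since the image of $\widehat C$ is dense in the cone over the curve in $\PP_{L_j}$. Derivatives commute, so $e(f_j)\leq e(f_{j-1})$. This proves (1), and (4) follows from Lemma \ref{width}(1) applied to $f_k$.

Since $\partial_{v_j}^{\nu_j}\cdots\partial_{v_1}^{\nu_1}f\neq0$, we have $\partial_v^{\nu_1+\cdots+\nu_j}f\neq0$ for a general $v$ in the span of $v_1,\ldots,v_j$. Now (\ref{mult}) gives (2).

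Finally, $d-2(k-1)\geq2g$, so Lemma \ref{width}(2) applies to $f_{k-1}$ on $\PP_{L_{k-1}}$. It gives $2m_{k-1}\leq(d-2k+2)\nu_k$, which is (3).
\end{proof}

\begin{cor}\label{bound}
Let $k\geq1$ and $d\geq2g+2k-2$. Every nonzero $f\in S_m$ satisfies
$$\mult_{\sigma_k}f\leq\frac{d-2k}{d}\,m .$$
If equality holds and $d$ is odd, then $d$ divides $m$.
\end{cor}

\begin{proof}
Part (1) of Proposition \ref{pattern} gives $k\nu_k\leq m-m_k$. By part (3), $2km_k\leq(d-2k)(m-m_k)$, that is, $dm_k\leq(d-2k)m$. The inequality now follows from part (2). In the case of equality we have $k\nu_k=m-m_k=2km/d$, so $2m=d\nu_k$.
\end{proof}

\section{Determinantal divisors on secant blow-ups}

For $1\leq i\leq w+1$, set $(\rho_i,n_i)=(1,i)$, with one exception: if $d$ is odd, set $(\rho_{w+1},n_{w+1})=(2,d)$. In all cases $2n_i\leq\rho_id$. Define on $B$
$$\Theta_i:=n_iH-\sum_{l<i}(n_i-\rho_il)E_l .$$
These classes form a basis of $\mathrm{Pic}(B)$, and
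\begin{equation}\label{last}
\Theta_{w+1}=\frac{\rho_{w+1}}{2}\Big(dH-\sum_{l=1}^w(d-2l)E_l\Big).
\end{equation}

Let $F$ be a vector bundle on $C$ of rank $\rho_i$ with $h^0(F)=\chi(F)=n_i$. Each $\xi\in V^*$ defines a bilinear form
$$\beta_\xi:H^0(F)\times H^0(F^*\otimes L)\to V\xrightarrow{\ \xi\ }\CC .$$
For a subspace $U\subset H^0(F^*\otimes L)$ of dimension $n_i$, let $\delta_{F,U}\in S_{n_i}$ be the determinant of $\beta_\xi$ on $H^0(F)\times U$, computed in some bases. If $[\xi]\in\sigma_l$, then $\beta_\xi$ has rank at most $\rho_il$. Hence $\mult_{\sigma_l}\delta_{F,U}\geq n_i-\rho_il$, and $\delta_{F,U}$ defines a section of $\Theta_i$. Let
$$W_i\subset H^0(B,\Theta_i)$$
be the span of these sections, as $F$ and $U$ vary.

The systems $|\Theta_i|$ come from the work of Bertram \cite{B1,B2} and Thaddeus \cite{T}. We prove their freeness in the explicit form that we need. We use Raynaud's theorem \cite[Proposition 1.6.2]{Ra}: if $G$ is a semistable bundle of rank two on $C$, then $h^0(G\otimes A)=\max\{0,\chi(G\otimes A)\}$ for a general line bundle $A$ of any given degree.

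Below, a \emph{general} $F$ is one in a suitable nonempty open subset of the irreducible stack of bundles of the given rank and degree. A general bundle with $\chi\geq0$ has $H^1=0$, as one sees from direct sums of line bundles.

\begin{lem}\label{open}
Let $[\xi]\in\PP_L\setminus\sigma_{i-1}$. For a general $F$ of rank $\rho_i$ with $\chi(F)=n_i$, there is a subspace $U$ such that $\delta_{F,U}(\xi)\neq0$.
\end{lem}

\begin{proof}
By Serre duality, $\xi\in H^1(\Lambda^{-1})$ defines a nonsplit extension
$$0\to\Lambda^{-1}\to G\to\sO_C\to0 .$$
The inclusion $\sO_C(-D)\subset\sO_C$ lifts to $G$ if and only if $\xi\in\langle D\rangle$. As $[\xi]\notin\sigma_{i-1}$ and $i\leq d$, every line subbundle of $G$ has degree at most $-i$.

After tensoring with $F$, the coboundary map $H^0(F)\to H^1(F\otimes\Lambda^{-1})=H^0(F^*\otimes L)^*$ is given by $\beta_\xi$. We want it to be injective. By semicontinuity, it suffices to find one $F$ of the given rank and degree with $H^0(G\otimes F)=0$.

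Suppose that $\rho_i=1$. Then $\chi(G\otimes F)=2i-d\leq0$. If $G$ is semistable, Raynaud's theorem applies. Otherwise $G$ is an extension of two line bundles of degree at most $-i$, and neither has a section after tensoring with a general $F$.

Suppose that $\rho_i=2$, so that $d=2i-1$ and $G$ is stable. Let $A$ be a general line bundle with $\chi(A)=i$. By Raynaud's theorem $h^0(G\otimes A)=1$. Let $N\subset G$ be the line subbundle determined by this section. Take a second general line bundle $A'$ with $\chi(A')=i$. Since $\chi(N\otimes A')\leq0$, the unique section of $G\otimes A'$ does not lie in $N\otimes A'$. So the values of the two sections at a general point $p\in C$ span the fibre of $G$. Let $F$ be the kernel of a map $A\oplus A'\to\CC_p$ which is nonzero on both summands. Then $\chi(F)=d$ and $H^0(G\otimes F)=0$.
\end{proof}

\begin{prop}\label{free}
For $1\leq i\leq w+1$, the linear system $W_i$ has no base points on $B$.
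\end{prop}

\begin{proof}
We show by induction on $d$ that, for every $b\in B$ and general $F$, some $\delta_{F,U}$ is nonzero at $b$ as a section of $\Theta_i$. Let $[\xi]=\pi(b)$. If $[\xi]\notin\sigma_{i-1}$, then $b$ lies on none of $E_1,\ldots,E_{i-1}$, and Lemma \ref{open} applies. This includes the case $w=0$.

Otherwise $[\xi]\in\sigma_j\setminus\sigma_{j-1}$ for some $1\leq j<i$. Let $D$ be the divisor in Theorem \ref{bertram}(2), and put $L'=L(-2D)$ and $F'=F(-D)$. By Remark \ref{restriction}, $\Theta_i$ restricts on $\pi^{-1}([\xi])=B_{L'}$ to the class $\Theta'_{i-j}$ attached to $L'$. The bundle $F'$ is general, and
$$\chi(F'^*\otimes L')=\rho_id-n_i-\rho_ij\ \geq\ n_i-\rho_ij=\chi(F')>0 .$$
By induction there is $U'\subset H^0(F'^*\otimes L')$ such that $\delta_{F',U'}$ is nonzero at $b$.

Both $F'$ and $F'^*\otimes L'=F^*\otimes L(-D)$ have vanishing $H^1$. So $H^0(F)$ and $H^0(F^*\otimes L)$ surject onto the spaces of sections over $D$. The form $\beta_\xi$ factors through these two quotients. It is perfect on them, because $\xi\notin\langle D'\rangle$ for every proper subdivisor $D'$ of $D$. Its left and right kernels are therefore $H^0(F')$ and $H^0(F'^*\otimes L')$.

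Let $U$ be the sum of $U'$ and a complement to the right kernel. Expanding the determinant in block form gives
$$\delta_{F,U}(\xi+t\eta)=c\,t^{\,n_i-\rho_ij}\,\delta_{F',U'}(\eta)+O(t^{\,n_i-\rho_ij+1}),\qquad c\neq0 .$$
By Remark \ref{restriction}, the section $\delta_{F,U}$ restricts on $B_{L'}$ to a nonzero multiple of $\delta_{F',U'}$. It is thus nonzero at $b$.
\end{proof}

\section{Fano type of secant blow-ups}

From now on, we assume that $k\geq1$ and $\deg L\geq4g+2k-4$, that is,
\begin{equation}\label{hyp}
d\geq2g+2k-2 .
\end{equation}
A variety $X$ is \emph{of klt Calabi--Yau type} if $K_X+\Delta\sim_\QQ0$ for some klt pair $(X,\Delta)$. In this section we prove

\begin{thm}\label{fano}
The variety $X_k$ is of Fano type if and only if $d>2k(g-1)$. It is of klt Calabi--Yau type if and only if $d\geq2k(g-1)$. If $d<2k(g-1)$, then $-K_{X_k}$ is not pseudo-effective.
\end{thm}

\begin{prop}\label{effective}
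The effective cone of $X_k$ is the simplicial cone generated by $E_1,\ldots,E_k$ and $\vartheta:=dH-\sum_{i=1}^k(d-2i)E_i$.
\end{prop}

\begin{proof}
The class $\vartheta$ is effective, by Proposition \ref{free} and (\ref{last}). Conversely, suppose that $mH-\sum\mu_iE_i$ is effective. Then $m\geq0$. Condition (\ref{hyp}) holds with $k$ replaced by any $i\leq k$, so Corollary \ref{bound} gives $\mu_i\leq m(d-2i)/d$. Hence the class is the sum of $(m/d)\vartheta$ and a nonnegative combination of the $E_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fano}]
Put $a_i:=2i(g-1)/d>0$. Since $n+1=d+g-1$, formula (\ref{canonical}) becomes
\begin{equation}\label{antican}
-K_{X_k}=\frac{n+1}{d}\,\vartheta+\sum_{i=1}^k(1-a_i)E_i .
\end{equation}
By Proposition \ref{effective}, this class is pseudo-effective if and only if $a_k\leq1$, and it is big if and only if $a_k<1$. This proves the last assertion and the necessity of both conditions.

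The identity (\ref{antican}) also holds on $B=X_w$. Let $T$ be a general member of $|N\Theta_{w+1}|$ with $N\gg0$. By Proposition \ref{free} and Bertini's theorem, $T+\sum E_i$ has simple normal crossings. For a suitable rational number $0<\epsilon<1$, we have
$$K_B+\Delta_B\sim_\QQ0,\qquad\text{where}\quad\Delta_B:=\epsilon T+\sum_{i=1}^w(1-a_i)E_i .$$
All the coefficients of $\Delta_B$ are less than $1$. Let $\Delta$ be its pushforward to $X_k$. Then $K_{X_k}+\Delta\sim_\QQ0$, and its pullback to $B$ is $K_B+\Delta_B$. If $a_k\leq1$, then $\Delta$ is effective, so $(X_k,\Delta)$ is a klt Calabi--Yau pair.

If $a_k<1$, then $\Delta$ is also big. Write $\Delta\sim_\QQ A+\Delta'$ with $A$ ample and $\Delta'$ effective. For small rational $\eta>0$, the boundary $(1-\eta)\Delta+\eta\Delta'$ is klt, and its sum with $K_{X_k}$ is $\QQ$-linearly equivalent to $-\eta A$.
\end{proof}

\section{Finite generation of the symbolic Rees algebra}

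We keep the assumption (\ref{hyp}). For $(m,\mu)\in\ZZ\times\ZZ^k$, let $R_{m,\mu}$ be the space of forms in (\ref{sections}), so that
$$\Cox(X_k)=\bigoplus_{m,\mu}R_{m,\mu}.$$
Pushing forward from $B$ to $X_k$, we regard each $W_i$ as a subspace of a graded piece of this ring. Let $A\subset\Cox(X_k)$ be the subalgebra generated by $W_1,\ldots,W_{w+1}$ and $y_1,\ldots,y_k$.

\begin{thm}\label{main}
The ring $\Cox(X_k)$ is a finite $A$-module. In particular, $X_k$ is a Mori dream space, and $\bigoplus_{r\geq0}I_k^{(r)}$ is a finitely generated $\CC$-algebra.
\end{thm}

We work on $B$, and we write $Z:=Z_k$. The procedure (\ref{flag}) defines a valuation of $\CC(B)$ with residue field $\CC(Z)$ and with values in $\ZZ^k$, ordered lexicographically. It extends to rational sections of line bundles by trivializing them near the generic point of $Z$. We denote it by $\val$. For a nonzero form $f$ of degree $m$, we have
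$$\val(f)=(m_1,\ldots,m_k)\in\{0,\ldots,m\}^k ,$$
and we set $\val(0)=\infty$.

Let $\Gamma\subset\mathrm{Pic}(B)$ be the monoid generated by $\Theta_1,\ldots,\Theta_{w+1}$. For a class $\gamma=t_0H-\sum_{i=1}^wt_iE_i$, put $|\gamma|=t_0$ and $t(\gamma)=(t_1,\ldots,t_k)$. A form $f$ of degree $|\gamma|$ gives a rational section $f\prod_{i=1}^w y_i^{-t_i}$ of $\gamma$, whose value is $\val(f)-t(\gamma)$. When $\val(f)\geq t(\gamma)$, its residue is a rational section of $\gamma|_Z$, which we denote by $\res_\gamma(f)$.

The maps $\res_\gamma$ are linear and compatible with products. We have $\res_\gamma(f)=0$ if and only if $\val(f)>t(\gamma)$. On $H^0(B,\gamma)$, the map $\res_\gamma$ is the restriction to $Z$.

The next lemma says that the leading term of any form is a regular section of a class in $\Gamma$, although the form itself need not be.

\begin{lem}\label{leading}
For every nonzero $f\in S_m$, there is $\gamma\in\Gamma$ such that $|\gamma|=m$, $t(\gamma)=\val(f)$, and $\res_\gamma(f)$ is regular on $Z$.
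\end{lem}

\begin{proof}
In the notation of Proposition \ref{pattern}, define $\gamma$ by
$$t_j=m_j\quad(0\leq j\leq k),\qquad t_{k+l}=\max\{0,\,m_k-l\nu_k\}\quad(1\leq l\leq w-k).$$
Then $\res_\gamma(f)=u_k\prod_{i>k}y_i^{-t_i}$. This section is regular by Proposition \ref{pattern}(4) and Lemma \ref{strata}.

Put $\lambda_i=t_{i-1}-t_i$ for $1\leq i\leq w$, and $\rho=\rho_{w+1}$. Comparing coefficients, we find
$$\gamma=\sum_{i=1}^{w-1}(\lambda_i-\lambda_{i+1})\Theta_i+(\lambda_w-\rho t_w)\Theta_w+t_w\Theta_{w+1}.$$
We have $\lambda_j=\nu_j$ for $j\leq k$, and $\lambda_j=\min\{\nu_k,t_{j-1}\}$ for $j>k$. So Proposition \ref{pattern}(1) gives $\lambda_1\geq\cdots\geq\lambda_w\geq0$. It remains to check that $\rho t_w\leq\lambda_w$ when $t_w>0$. In that case $\lambda_w=\nu_k$, and Proposition \ref{pattern}(3) gives
$$t_w=m_k-(w-k)\nu_k\leq\Big(\frac d2-w\Big)\nu_k=\frac{\lambda_w}{\rho}.$$
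Hence $\gamma\in\Gamma$.
\end{proof}

Let $Q=\Sym(W_1\oplus\cdots\oplus W_{w+1})$, graded by $\Gamma$. The following is a form of Zariski's lemma on free linear systems.

\begin{lem}\label{zariski}
The $Q$-module $M:=\bigoplus_{\gamma\in\Gamma}H^0(Z,\gamma|_Z)$ is finitely generated.
\end{lem}

\begin{proof}
The ring $M$ is the ring of regular functions on the total space of the vector bundle $\bigoplus_i\sO_Z(-\Theta_i)$. By Proposition \ref{free}, this total space is closed in $Z\times\mathrm{Spec}\,Q$. It is therefore proper over $\mathrm{Spec}\,Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The value of a form does not determine its multiplicities along the $\sigma_i$, so we record them in extra variables $Y_1,\ldots,Y_k$. For $\gamma\in\Gamma$ and $b\in\ZZ_{\geq0}^k$, set
$$N_{\gamma,b}:=H^0(Z,\gamma|_Z)\cap\big\{\res_\gamma(f)\ \big|\ f\in R_{|\gamma|,\,t(\gamma)-b},\ \val(f)\geq t(\gamma)\big\}.$$
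These are vector spaces. They increase with each $b_i$, and $W_i\cdot N_{\gamma,b}\subset N_{\gamma+\Theta_i,b}$. Hence
$$N:=\bigoplus_{\gamma,b}N_{\gamma,b}\,Y^b\ \subset\ M[Y_1,\ldots,Y_k]$$
is a graded submodule over $Q[Y_1,\ldots,Y_k]$. By Lemma \ref{zariski}, it is finitely generated. Choose homogeneous generators
$$\res_{\gamma_l}(h_l)\,Y^{b_l},\qquad h_l\in R_{|\gamma_l|,\,t(\gamma_l)-b_l},\quad\val(h_l)\geq t(\gamma_l),\quad 1\leq l\leq q .$$
We show that $h_1,\ldots,h_q$ generate $\Cox(X_k)$ over $A$.

Let $0\neq f\in R_{m,\mu}$, and choose $\gamma$ as in Lemma \ref{leading}. By Proposition \ref{pattern}(2), we have $\mu_j\leq\mult_{\sigma_j}f\leq m_j$. So $b:=t(\gamma)-\mu$ lies in $\ZZ^k_{\geq0}$, and $\res_\gamma(f)\in N_{\gamma,b}$. We can therefore write
$$\res_\gamma(f)=\sum_l p_l\cdot\res_{\gamma_l}(h_l),\qquad p_l\in Q_{\gamma-\gamma_l},$$
where $l$ runs over the indices with $\gamma-\gamma_l\in\Gamma$ and $b-b_l\in\ZZ_{\geq0}^k$. Regard $p_l$ as an element of $A$. Then each product $p_l\,y^{b-b_l}h_l$ lies in $R_{m,\mu}$, and so does
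$$f':=f-\sum_lp_l\,y^{b-b_l}h_l .$$
As a form, $f'=f-\sum_lp_lh_l$. It satisfies $\val(f')\geq t(\gamma)$ and $\res_\gamma(f')=0$. Hence $\val(f')>\val(f)$. Since $\val$ takes finitely many values on $S_m$, repeating this step ends with zero. Thus $f\in\sum_lA\,h_l$.

It follows that $\Cox(X_k)$ is finitely generated, so $X_k$ is a Mori dream space \cite[Proposition 2.9]{HK}. Put $I_k^{(r)}=S$ for $r\leq0$. Sending $f\in R_{m,\mu}$ to $fT^{\mu_k}$ defines a surjection
\begin{equation}\label{extended}
\Cox(X_k)\longrightarrow\bigoplus_{r\in\ZZ}I_k^{(r)}T^r\subset S[T,T^{-1}].
\end{equation}
The target is thus a finitely generated $\ZZ$-graded algebra. Its part of nonnegative degree, which is the symbolic Rees algebra, is then finitely generated as well.
\end{proof}

\begin{rmk}
For blow-ups of $\PP^n$ at general points, being a Mori dream space is equivalent to being of Fano type (see \cite{AM}). Theorems \ref{fano} and \ref{main} show that this fails for secant blow-ups. For example, if $C\subset\PP^{12}$ has genus $4$ and degree $16$, then $X_2$ is a smooth rational Mori dream space of Picard number three whose anticanonical class is not pseudo-effective.
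\end{rmk}

We turn to the ideals $P_r$ of (\ref{Pr}). If $f\in I_j$, then $f(\xi+tv)=0$ for $[\xi]\in\sigma_{j-1}$ and $v\in\widehat C$. As $\widehat C$ spans $V^*$, all first derivatives of $f$ lie in $I_{j-1}$. This gives the known inclusions
\begin{equation}\label{derivative}
I_j\subset I_k^{(j-k+1)}\qquad(j\geq k)
\end{equation}
(see \cite{CJ,Su}), and hence $P_r\subset I_k^{(r)}$. Note also that $P_{r+1}\subset P_r$.

\begin{cor}\label{perfect}\
\begin{itemize}
\item[(1)] We have $\lim_{r\to\infty}\alpha(I_k^{(r)})/r=d/(d-2k)$.
\item[(2)] There is an integer $c\geq0$ with $I_k^{(r+c)}\subset P_r$ for all $r\geq1$ if and only if $\deg L$ is even.
\end{itemize}
\end{cor}

\begin{proof}
The lower bound in (1) is Corollary \ref{bound}. It is attained by the powers of a nonzero element of $W_{w+1}$.

Suppose that $\deg L$, and hence $d$, is even. Then $W_i\subset I_{i-1}$ for all $i>k$. So (\ref{extended}) maps $A$ into $\bigoplus_{r\in\ZZ}P_rT^r$, where $P_r=S$ for $r\leq0$. Let $c\geq0$ bound the $T$-degrees of the images of $h_1,\ldots,h_q$. Then Theorem \ref{main} gives $I_k^{(r+c)}\subset P_r$.

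Suppose that $d$ is odd. Let $j\geq k$ with $I_j\neq0$, and put $m=\alpha(I_j)$. By (\ref{derivative}) and Corollary \ref{bound},
$$\frac{m}{j-k+1}\geq\frac{d}{d-2k}.$$
We claim that this inequality is strict. If not, Corollary \ref{bound} shows that $d$ divides $m$, so $j-k+1\geq d-2k$. The variety $\sigma_j\neq\PP^n$ has dimension $2j-1$, so $2j\leq n=d+g-2$. These two inequalities give $d\leq2k+g$. But $d$ is odd, so (\ref{hyp}) gives $d\geq2k+2g-1>2k+g$. This contradiction proves the claim.

Only finitely many $I_j$ are nonzero. Hence there is a constant $\kappa>d/(d-2k)$ with $\alpha(P_r)\geq\kappa r$ for all $r$. By (1), no integer $c$ as in (2) exists.
\end{proof}

\begin{rmk}\label{range}
The essential use of (\ref{hyp}) is in Proposition \ref{pattern}(3), where Lemma \ref{width}(2) is applied to a line bundle $\Lambda$ of degree $d-2k+2$. For a general $\Lambda$ of degree less than $2g$, the spans of the divisors in $|\Lambda|$ no longer fill the projective space, so the proof of that lemma breaks down. We do not know whether Theorem \ref{introB} holds for all $\deg L\geq2g+2k-1$.
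\end{rmk}

\end{document}
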